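\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newcommand{\m}{\mathcal}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Families without $s$-matchings: a threshold independent of $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the largest size of a family $\m F\subset 2^{[n]}$ with no $s$ pairwise disjoint members for every $n$, provided that $s$ exceeds an absolute constant. The previous solution required $s$ to be large in terms of $n/s$. This settles the Erd\H os--Kleitman problem for all but finitely many $s$.
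\end{abstract}

\section{Introduction}

We use the notation $[a,b]=\{a,\ldots,b\}$ and $[b]=[1,b]$, and we let $T_t=[n-t+1,n]$ be the set of the last $t$ elements of $[n]$. An \emph{$s$-matching} consists of $s$ pairwise disjoint sets, and $\nu(\m F)$ is the size of a largest matching in $\m F$. The Erd\H os--Kleitman problem \cite{Kl} asks for
\[
e(n,s)=\max\{|\m F|:\m F\subset 2^{[n]},\ \nu(\m F)<s\}.
\]
Families attaining the maximum are called \emph{extremal}. Write
\[
n=ms+c,\qquad 0\le c<s,\qquad \ell=s-c.
\]
The \emph{candidates} for the extremal family are
\begin{align*}
\m P&=\{F\subset[n]:|F|+|F\cap[\ell-1]|\ge m+1\},\\
\m H_r&=\{F\subset[n]:|F\cap T_{rc+1}|\le r(|F|-m)\},\qquad 1\le r\le m+1.
\end{align*}
Here $\m H_1,\m H_2,\m H_{m+1}$ are the families $\m W,\m Q,\m P'$ of \cite{KS2}, and $\m H_r$ is denoted by $\m H^{r-1}$ in \cite{CW3,CKSW}.

Kleitman \cite{Kl} solved the cases $c=0$ and $c=s-1$. Frankl and Kupavskii \cite{FK1,FK2} solved the case $m=1$, the case $\ell=2$ with $s\ge5$, and the case $s\ge m\ell+3\ell+3$. For fixed $m$ and large $s$, the last range was extended in \cite{KS3,CW1}. Kupavskii and Sokolov solved the case $m=2$ in \cite{KS1}. In \cite{KS2} they proved that $\m H_2$ is extremal for $s\ge s_0(m,c)$. Chi and Wang \cite{CW2,CW3} showed that the intermediate families $\m H_r$ are needed as well, and proposed the following.

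\begin{conj}[\cite{CW3}]\label{conj}
For all $n\ge s\ge 2$ we have $e(n,s)=\max\{|\m P|,|\m H_1|,\ldots,|\m H_{m+1}|\}$.
\end{conj}

The strongest result so far is due to Chi, Kupavskii, Sokolov and Wang. It uses the proof by Chi, Sun and Wang \cite{CSW} of the Erd\H os Matching Conjecture for fixed uniformity and large matchings.

\begin{theorem}[{\cite[Theorem 1.3]{CKSW}}]\label{t.old}
For every $m\ge3$ there is $s_0(m)$ such that, for $s\ge s_0(m)$ and $0\le c<s$, every extremal family is isomorphic to a candidate.
\end{theorem}

For $1\le c\le s-3$, all these results need $s$ to be large in terms of $m$. We remove this restriction.

\begin{theorem}\label{t.main}
There is an absolute constant $s_0$ such that for all $s\ge s_0$ and all $n\ge s$,
\[
e(n,s)=\max\{|\m P|,|\m H_1|,\ldots,|\m H_{m+1}|\}.
\]
Moreover, if $m\ge3$ and $c\ge1$, then every extremal family is isomorphic to a candidate.
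\end{theorem}

In particular, the threshold $s_0(m,c)$ of \cite{KS2} does not depend on $m$ and is quadratic in $c$.

\begin{corollary}\label{cor}
There is an absolute constant $s_1$ such that $e(ms+c,s)=|\m H_2|$ whenever $s\ge s_1$, $m\ge2$ and $1\le c\le0.8\sqrt s$. The constant $0.8$ cannot be replaced by $0.9$.
\end{corollary}

We use Theorem~\ref{t.old} for bounded $m$, so the new part is the case when $m$ and $s$ are both large, with no relation between them. The proof uses compactness and gives no value for $s_0$. Conjecture~\ref{conj} remains open for $s<s_0$.

\section{Extremal families}

The candidates are closed upwards, so an $s$-matching in one of them would extend to a partition of $[n]$. Summing the defining inequality over the parts would give $n+\ell-1\ge(m+1)s$ or $rc+1\le rc$. Hence no candidate contains an $s$-matching.

Put $\overline{\m F}=2^{[n]}\setminus\m F$. The family $\overline{\m H_r}$ consists of all sets of size less than $m$, the $m$-sets that meet $T_{rc+1}$ and, for each $i\ge1$, the $(m+i)$-sets with more than $ir$ elements in $T_{rc+1}$. Let $W_{r,i}$ be the number of these $(m+i)$-sets. It is zero if $i>c$ or $r=m+1$. For $c\ge1$ put
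\[
U_r=\binom{n-rc-1}{m-1},\qquad \omega_r=\frac1{cU_r}\binom{rc+1}{r+1}\binom{n-rc-1}{m-r}.
\]

\begin{lemma}\label{l.sizes}
Let $s\to\infty$ and $1\le c=o(s)$. The following hold uniformly in $m\ge2$, $r$ and $i$.
\begin{itemize}
\item[(a)] $\omega_1=(c+1)/2$, $\ \omega_{r+1}=O(c/s)\,\omega_r$, and $W_{r,1}=(1+o(1))\omega_rcU_r$.
\item[(b)] If $\omega_r=O(1)$, then $\sum_i iW_{r,i}=O(W_{r,1})$.
\item[(c)] If $r\ge2$, then $W_{r,i}\le(1+o(1))(0.15\,\omega_r)^{i-1}W_{r,1}$.
\end{itemize}
\end{lemma}

\begin{proof}
When $r$ increases by one, $\binom{rc+1}{r+1}$ is multiplied by at most $4c$, and $\binom{n-rc-1}{m-r}/U_r$ is multiplied by $O(1/s)$. Next, put $w_i=\binom{rc+1}{ir+1}\binom{n-rc-1}{m-1-i(r-1)}$ for $i\ge0$. For $i\ge1$ and $x>ir$, the number of $(m+i)$-sets with exactly $x$ elements in $T_{rc+1}$ is multiplied by $O(c/s)$ when $x$ increases by one. Thus $W_{r,i}=(1+o(1))w_i$, which completes (a).

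The quantity $\binom{ir+r+1}{r}w_{i+1}/w_i$ is nonincreasing in $i$ as long as $w_i>0$, and $w_1/w_0\le\omega_r/r$. Hence
\[
w_{i+1}\le\frac{r+1}{r}\binom{ir+r+1}{r}^{-1}\omega_rw_i .
\]
The coefficient of $\omega_rw_i$ is at most $2/(i+2)$, and it is at most $0.15$ when $r\ge2$ and $i\ge1$. This gives (b) and (c).
\end{proof}

The $(i,j)$-shift of a family replaces $j$ by $i$ in each member that contains $j$ but not $i$, unless the resulting set is already a member. The next lemma lets us undo shifts. A lemma of this kind is used in \cite{CKSW}.

\begin{lemma}\label{l.unshift}
Let $m\ge2$ and let $s$ be large. Let $\m K$ be a copy of $\m P$, or of $\m H_r$ with $c\le s/4$. If $\nu(\m G)<s$ and the $(i,j)$-shift of $\m G$ is $\m K$, then $\m G$ is isomorphic to $\m K$.
\end{lemma}

\begin{proof}
Let $S$ be the copy of $[\ell-1]$, respectively $T_{rc+1}$, that defines $\m K$. Call $A\subset[n]\setminus\{i,j\}$ \emph{pivotal} if $\m K$ contains exactly one of $A\cup\{i\}$ and $A\cup\{j\}$. Then $\m G$ also chooses exactly one of the two, and on all other sets $\m G$ agrees with $\m K$. It suffices to show that $\m G$ always makes the same choice.

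Suppose that pivotal sets exist. They are then described by $|A|+|A\cap S|=m-1$, respectively by $|A\cap S|=r(|A|+1-m)$. If $A,A'$ are disjoint and pivotal, then the complement of $A\cup A'\cup\{i,j\}$ splits into $s-2$ members of $\m K$. For $\m P$, use $m$-sets with one element of $S$ and $(m+1)$-sets with none. For $\m H_r$, use $(m+1)$-sets with $r$ elements of $S$ and $m$-sets with none. So $\m G$ makes the same choice for $A$ and $A'$. Finally, the $(m-1)$-sets avoiding $S\cup\{i,j\}$ are pivotal, their disjointness graph is connected, and every pivotal set is disjoint from one of them.
\end{proof}

\section{Overview of the proof}\label{s.overview}

A family is \emph{shifted} if it is invariant under all $(i,j)$-shifts with $i<j$. Shifts preserve size and do not increase $\nu$, and finitely many of them make any family shifted \cite{Fr}.

Until Section~\ref{s.final} we consider a sequence of instances with
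\[
m\to\infty,\qquad s\to\infty,\qquad 1\le c\le s-1,
\]
and shifted extremal families $\m F$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Sets in $\overline{\m F}$ are called \emph{missing}, and $\m F^{(k)}=\m F\cap\binom{[n]}k$. A family of $k$-sets is \emph{dense} if it contains a $1-o(1)$ fraction of the $k$-subsets of its ground set.

We have $\emptyset\notin\m F$. Otherwise we could replace $\emptyset$ by all sets containing $n$, among them the missing sets $\{n\}$ and $\{n-1,n\}$, without creating an $s$-matching. By maximality, $\m F$ is closed upwards. We may assume that
\[
\ell/s\to\lambda,\qquad |\overline{\m F}|\Big/\binom nm\to\Delta .
\]
Comparison with $\m P$ gives $\Delta\le e^{-\lambda}$. If $\lambda=1$, define $\tau$ by $\Delta=1-e^{-\tau}$. Then
\[
0\le\tau\le\tau_0:=\log\frac e{e-1}=0.4586\ldots
\]

For a multiset $A$, let $A(t)$ be the number of its elements in $[t]$. Call $A$ \emph{admissible} if it arises from a member of $\m F$ by adding elements and decreasing elements. The \emph{link} $\m F(X,k)$ consists of the $k$-sets $B\subset[n]$ for which the multiset union $B+X$ is admissible. Our matchings will come from the following standard observation.

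\begin{lemma}\label{l.hall}
If $A_1,\ldots,A_q$ are admissible and $\sum_iA_i(t)\le t$ for all $t$, then $\nu(\m F)\ge q$.
\end{lemma}

\begin{proof}
List the elements of all the $A_i$ in nondecreasing order and replace the $j$-th entry by $j$. No entry increases, so we obtain $q$ disjoint members of $\m F$.
\end{proof}

We also need three known facts about random sets. Part (a) is the value of the second singular value of the disjointness matrix (see \cite{GM} for the Johnson scheme); it was applied to random matchings in \cite{FK3}. Part (b) is the Brascamp--Lieb inequality on the symmetric group \cite[Section 4.2.2]{BCLM} for disjoint blocks, with all exponents $1/2$. Part (c) is Doob's inequality for the reverse martingale $A(t)/t$.

\begin{lemma}\label{l.random}
All random choices below are uniform, with ground set $[N]$.
\begin{itemize}
\item[(a)] If $A,B$ are random disjoint sets of sizes $a,b$, then for every function $g$,
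\[
\Var\E[g(B)\mid A]\le\frac{ab}{(N-a)(N-b)}\Var g(B).
\]
In particular, the number $K$ of members of a given family in a random matching of $a$-sets satisfies $\Var K\le2\E K$.
\item[(b)] If a family of $a$-sets has density $\beta$, then it contains a random $j$-matching of $a$-sets with probability at most $\beta^{j/2}$.
\item[(c)] With probability at least $1-1/C$, a random $a$-set satisfies $A(t)\le Cat/N$ for all $t$.
\end{itemize}
\end{lemma}

The proof first shows that $\m F^{(m)}$ is close to $\m P^{(m)}$ or to a clique (Section~\ref{s.layer}). The route goes through fractional covers and a tail inequality, as in \cite{AFHRS,LMS,CLZ,CSW}. Two new ingredients make it uniform in $m$. Section~\ref{s.balance} rounds fractional matchings in shifted families, however large $m$ is compared with $s$. Section~\ref{s.levy} determines the equality cases of the limiting tail inequality. Sections~\ref{s.cover} and~\ref{s.clique} then turn the two approximate structures into exact ones.

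\section{Balancing random sets}\label{s.balance}

In this section the ground set is $[N]$ with $N=\Theta(ms)$, and all set sizes $k,k_i$ are $\Theta(m)$. Put $u(t)=1+\min(t,N-t)/s$. A \emph{bridge} is a function $h:[0,N]\to\mathbb R$ with $h(0)=h(N)=0$. For a bridge $h$ and an arbitrary function $\phi$ on $[0,N]$, define the norms
\[
|h|_*^2=s\sum_{t=1}^N(h(t)-h(t-1))^2,\qquad
\|\phi\|=\min_{h\text{ a bridge}}\Big(|h|_*+\max_t\frac{|\phi(t)-h(t)|}{u(t)^{2/5}}\Big).
\]
Then $\|\phi\|\le\max|\phi|$, and $|\phi(t)|\le\|\phi\|\sqrt{u(t)}$ by Cauchy--Schwarz. Since $\sum_tu(t)^{-6/5}=O(s)$, the bridge $u^{2/5}-1$ satisfies $|u^{2/5}-1|_*=O(1)$. For a set $A$ and a vector $g\in\mathbb R^N$ put
\[
\tilde A(t)=A(t)-\frac tN|A|,\qquad \tilde g(t)=\sum_{i\le t}g_i-\frac tN\sum_{i\le N}g_i .
\]

We use two classical results. By Sakhanenko's theorem \cite{Sa}, independent centered variables $X_i$ can be coupled with independent centered Gaussians $Y_i$ of the same variances so that $\E\max_j|\sum_{i\le j}(X_i-Y_i)|^8\le C\sum_i\E X_i^8$, with $C$ absolute. By Talagrand's inequality \cite{Ta}, if the law of $g$ has density at most $D$ with respect to the standard Gaussian measure, then $g$ can be coupled with a standard Gaussian $g'$ so that $\E\sum_i(g_i-g_i')^2\le2\log D$.

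\begin{lemma}\label{l.couple}
Let $p=k/N$ and $\sigma^2=p(1-p)$. A uniformly random $k$-set $A$ and a standard Gaussian $g\in\mathbb R^N$ can be coupled so that $R=\tilde A-\sigma\tilde g$ satisfies
\[
\E\max_{u(t)\le z}R(t)^8=O(z^2)\qquad(z\ge1).
\]
In particular, $\Xi=\max_t|R(t)|u(t)^{-1/3}$ satisfies $\E\,\Xi^8=O(1)$.
\end{lemma}

\begin{proof}
We may assume that $z=O(m)$. Let $A'$ contain each element independently with probability $p$. Cut each half of $[N]$ at the points where $u$ passes a power of two, and apply Sakhanenko's theorem on each piece to the variables $1_{i\in A'}-p$. Summing a geometric series, we find that $\max_{u(t)\le z}|\tilde A'(t)-\sigma\tilde g(t)|$ has $L^8$-norm $O(z^{1/8}+(z/m)m^{1/8})=O(z^{1/8})$.

Obtain $A$ from $A'$ by adding or deleting random elements. Given $|A'|$, the set $C=A\triangle A'$ is uniform among sets of its size, and $\tilde A-\tilde A'=\pm\tilde C$. The process $\tilde C(t)/(1-t/N)$ is a martingale. Apply Doob's inequality on each half of $[N]$, together with the usual moment bound for a hypergeometric variable. This shows that $\max_{u(t)\le z}|\tilde C(t)|$ has conditional $L^8$-norm $O(1+\sqrt{|C|z/m})$. As $\E|C|^4=O(m^2)$, its $L^8$-norm is $O(z^{1/4})$. The last assertion follows by summing over $z=2^j$.
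\end{proof}

\begin{lemma}\label{l.balance}
Let $3\le q\le s$. For $i\in[q]$, let $\mu_i$ be a probability measure on $\binom{[N]}{k_i}$, where $k_i\in\{m-1,m\}$, that is at most $D_i$ times the uniform measure. There are random sets $A_i$ with laws $\mu_i$ such that
\[
\E\Big\|\sum_i\tilde A_i\Big\|=O\Big(\sum_iD_i^{1/8}\Big).
\]
If $\max D_i=O(1)$, they also satisfy $\E\|\sum_i(\tilde A_i-\E\tilde A_i)\|=O(s^{5/8})$.
\end{lemma}

\begin{proof}
Split $[q]$ into groups of three, four or five indices, and sample different groups independently. Reweight the coupling of Lemma~\ref{l.couple} by the density of $\mu_i$. We get $\tilde A_i=\sigma_i\tilde g_i+R_i$, where $g_i$ has density at most $D_i$ with respect to the Gaussian measure, and the eighth moment bounds are multiplied by $D_i$. Couple $g_i$ with a standard Gaussian $g_i'$ by Talagrand's inequality.

Within a group the $\sigma_i$ are asymptotically equal, so there are angles $\vartheta_i$ with $\sum\sigma_i\cos\vartheta_i=\sum\sigma_i\sin\vartheta_i=0$. Glue the couplings by taking $g_i'=G\cos\vartheta_i+G'\sin\vartheta_i$, with $G,G'$ independent standard Gaussians. Then $\sum\sigma_ig_i'=0$, so the sum over the group is
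\[
\sum\tilde A_i=h+\sum R_i,\qquad h=\sum\sigma_i(\tilde g_i-\tilde g_i'),\qquad \E|h|_*^2=O\Big(\sum\log D_i\Big).
\]
This gives the first bound.

For the second bound, center both terms and add over the groups. By independence, the sum of the bridges has expected squared norm $O(s)$. By the Marcinkiewicz--Zygmund inequality, the sum $S$ of the remainders satisfies $\E S(t)^8=O(s^4u(t)^2)$. Hence $\E\sum_t(S(t)u(t)^{-2/5})^8=O(s^5)$, as required.
\end{proof}

The next lemma says that dense families can absorb such errors, except near the right end of the ground set.

\begin{lemma}\label{l.absorb}
Fix $\eps>0$. Let $\m G_i\subset\binom{[N]}{k_i}$, $i\in[b]$, be a list made of boundedly many dense families, each repeated at least three times. If $\|\phi\|=O(b)$, then there are $B_i\in\m G_i$ with
\[
\sum_iB_i(t)\le\Big(\frac tN\sum_ik_i-\phi(t)\Big)_+\qquad\text{for all }t\le N-\eps s.
\]
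\end{lemma}

\begin{proof}
Split the list into groups of three to five equal families, and divide $\phi$ among the groups in proportion to their sums of $k_i$. Thus we may assume that $3\le b\le5$ and that all $\m G_i$ equal one family $\m G\subset\binom{[N]}k$. We then have $\phi\le h+Ku^{2/5}$, where $K$ and $|h|_*$ are bounded. Put $h'=h+(K+b)(u^{2/5}-1)$.

Take $b$ standard Gaussians with sum zero. Translate them by a common vector of bounded Euclidean length to get $g_1,\ldots,g_b$ with $\sigma\sum\tilde g_i=-h'$. Sample $A_i$ given $g_i$ as in Lemma~\ref{l.couple}. The density of $(A_i,g_i)$ with respect to that coupling is bounded in $L^2$. So there is a constant $K'$ such that, with probability at least $1/2$, we have $\Xi_i^6\le K'$ for all $i$. Since $\Xi u^{1/3}\le u^{2/5}+\Xi^6$, on this event
\[
\sum_iA_i(t)\le\frac{bkt}N-\phi(t)+J\quad\text{for all }t,\qquad\text{where } J=\lceil K+b+bK'\rceil .
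\]
Let $E$ be the set of the last $\lfloor\eps s\rfloor$ elements. Obtain $B_i$ from $A_i$ by deleting its $J$ smallest elements and adding $J$ random elements of $E\setminus A_i$. For $t\le N-\eps s$ we have $B_i(t)=(A_i(t)-J)_+$, which gives the required inequality.

It remains to show that $B_i\in\m G$ with probability $1-o(1)$. By the $L^2$ bound we may assume that $A_i$ is uniform. If $C$ is a large constant, then with probability close to one $A_i$ has at least $J$ elements in $[Cs]$ and at most $C$ in $E$. A given set arises from at most $\binom{C+J}J\binom{Cs}J$ such sets $A_i$, each time with probability at most $\binom{|E|-C}J^{-1}$. The product of these two numbers is bounded, and $\m G$ is dense.
\end{proof}

\section{An inequality for infinitely divisible laws}\label{s.levy}

Let $\Pi_a$ denote a Poisson variable of mean $a$, independent of the other variables in the same formula. The non-strict inequalities in the next lemma are limiting forms of the tail inequality conjectured in \cite{LMS} and proved in \cite{CSW}. We need the equality cases, which do not pass to the limit, so we give a direct proof. Splitting off $\Pi_\tau$ and comparing probabilities through $\E Z_+$ follows the outline of \cite{CSW}. The tilting step was suggested by the telescoping proof of Feige's inequality in \cite{MS}, which builds on work of Ling and Han.

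\begin{lemma}\label{l.levy}
Let $Z$ be a nonconstant infinitely divisible variable with $\E Z=0$, whose L\'evy measure $\Lambda$ is supported on $[-\eta,\infty)$.
\begin{itemize}
\item[(a)] If $\eta=0$, then $\PP(Z<0)\ge1/e$. Equality holds only if $Z$ has the law of $x(\Pi_1-1)$ for some $x>0$.
\item[(b)] If $\eta>0$ and $0<\tau\le\tau_0$, then $\PP(Z<\eta\Pi_\tau)>1-e^{-\tau}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $p=\PP(Z<0)>0$, and rescale $Z$ and $\eta$ so that $\E Z_-=\E Z_+=p$. Let $\sigma^2$ be the variance of the Gaussian part of $Z$, and set
\[
k=\frac{\PP(0\le Z<\eta)}p,\quad \xi=\frac{\PP(Z\ge\eta)}p,\quad
a=\sigma^2+\int_{x>0}x\min(x,1)\,d\Lambda,\quad b=\int_{x<0}x^2\,d\Lambda .
\]
We use the standard identity
\begin{equation}\label{e.stein}
\Cov(Z,g(Z))=\sigma^2\E g'(Z)+\int x\,\E[g(Z+x)-g(Z)]\,d\Lambda(x)
\end{equation}
for bounded Lipschitz $g$ (see \cite{AH}). It implies that for almost every $t$,
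\begin{multline}\label{e.ind}
\Cov(Z,1_{Z\ge t})=\sigma^2f(t)+\int_{x>0}x\,\PP(t-x\le Z<t)\,d\Lambda\\
+\int_{x<0}|x|\,\PP(t\le Z<t+|x|)\,d\Lambda .
\end{multline}
Here $f$ is the density of $Z$, and the first term is absent if $\sigma=0$. Letting $t\uparrow0$ and using Fatou's lemma, we get $\int_{x<0}|x|\PP(0\le Z<|x|)\,d\Lambda\le p$. By truncation, \eqref{e.stein} also applies to $g(z)=\min(z,0)$, and gives
\[
p\le\E Z_-^2\le p(a+b)+\int_{x<0}x^2\,\PP(0\le Z<|x|)\,d\Lambda .
\]
Consequently,
\begin{equation}\label{e.ab}
a+b+\min(\eta,kb)\ge1 .
\end{equation}

For $\theta\ge0$ write $\psi(\theta)=\log\E e^{-\theta Z}=\psi_+(\theta)+\psi_-(\theta)$, where $\psi_-(\theta)=\int_{x<0}(e^{-\theta x}-1+\theta x)\,d\Lambda$. Then
\[
\psi_+'(\theta)\ge a(1-e^{-\theta}),\qquad \psi_-(\theta)\ge b\theta^2/2 .
\]
Under the tilted law $\PP_\theta=e^{-\theta Z-\psi(\theta)}\PP$, the variable $Z$ has L\'evy measure $e^{-\theta x}\Lambda$ and the same $\sigma$. Compare \eqref{e.ind} for $\PP_\theta$ and for $\PP$ term by term. This gives, for almost every $t$,
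\[
e^{\psi(\theta)+\theta t}\Cov_\theta(Z,1_{Z\ge t})\le\Cov(Z,1_{Z\ge t})+\PP(t\le Z<t+\eta)\,\psi_-'(\theta).
\]
Letting $t\uparrow0$, we obtain
\[
-\frac d{d\theta}\PP_\theta(Z\ge0)=\Cov_\theta(Z,1_{Z\ge0})\le p\,(1+k\psi_-')e^{-\psi}.
\]
Since $\psi\to\infty$, we have $\PP_\theta(Z\ge0)\to0$ and $\int_0^\infty\psi'e^{-\psi}=1$. Integration yields
\begin{equation}\label{e.xi}
\xi\le\int_0^\infty(1-k\psi_+')e^{-\psi}\,d\theta
\le\int_0^\infty\exp\Big(-a\big(\theta-(1-k)(1-e^{-\theta})\big)-\frac{b\theta^2}2\Big)d\theta .
\end{equation}

(a) Here $k=b=0$ and $a\ge1$, so $(1-p)/p\le\int_0^\infty e^{-\psi}\le\int_0^\infty e^{-(\theta-1+e^{-\theta})}d\theta=e-1$. Equality forces $\psi(\theta)=\theta-1+e^{-\theta}$, that is, $Z$ has the law of $\Pi_1-1$.

(b) Suppose first that $\eta<1$, and let $0<\kappa\le1$. If $k\le\kappa$, then $a+(1+\kappa)b\ge1$ by \eqref{e.ab}. So the negative of the last exponent in \eqref{e.xi} is at least a convex combination of $\theta-1+e^{-\theta}$ and $\theta^2/(2+2\kappa)$. If $k\ge\kappa$, we use $a+b\ge1-\eta$, and it is at least a convex combination of $(1-\eta)\kappa\theta$ and $(1-\eta)\theta^2/2$. By convexity of the exponential,
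\begin{equation}\label{e.max}
\xi\le\max\Big\{e-1,\ \sqrt{\frac{\pi(1+\kappa)}2},\ \frac1{\kappa(1-\eta)},\ \sqrt{\frac\pi{2(1-\eta)}}\Big\}.
\end{equation}

Now assume that (b) fails, and put $\xi_j=\PP(Z\ge j\eta)/p$, so that $\xi_1=\xi$. The failure of (b) and the equality $\E Z_+=p$ give, respectively,
\[
1\le\sum_{j\ge1}\frac{\tau_0^j}{j!}\,\xi_j,\qquad \sum_{j\ge1}\xi_j\le\frac1\eta .
\]
Hence $\eta\le\tau_0<0.46$, and \eqref{e.max} with $\kappa=1$ gives $\xi\le1.86$. Then $1\le0.46\,\xi+0.106(1/\eta-\xi)$ implies $\eta<1/3$. Apply \eqref{e.max} with $\kappa=7/8$. The numbers $\sqrt{15\pi/16}$, $12/7$ and $\sqrt{3\pi/4}$ are all less than $1.717<e-1$, so $\xi\le e-1$. As $\xi_j$ decreases to zero, we get $1<(e^{\tau_0}-1)\xi=\xi/(e-1)\le1$, a contradiction.
\end{proof}

\section{Missing sets on the layer $m$}\label{s.layer}

\begin{theorem}\label{t.stab}
Along a subsequence, one of the following holds.
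\begin{itemize}
\item[(P)] $\Delta=e^{-\lambda}$ and $|\m P\setminus\m F|=o\big(\binom nm\big)$.
\item[(H)] $\lambda=1$, and only $o\big(\binom nm\big)$ of the $m$-sets avoiding $T_{\lfloor\tau s\rfloor}$ are missing.
\end{itemize}
\end{theorem}

We first find $(m+1)$-sets that can cover the right end of $[n]$.

\begin{lemma}\label{l.X}
Let either $\lambda<1$ and $r=0$, or $\lambda=1$ and $r=\lfloor\tau's/c\rfloor$ with fixed $0<\tau'<\tau$. Then $c=\Omega(s/\log s)$ and $m+1-r=\Theta(m)$. Moreover, there is an $r$-set $X\subset T_{o(s)}$ such that $\m F(X,m+1-r)$ is dense and, for each fixed $\eps>0$, some fixed $\eps'>0$ satisfies
\begin{equation}\label{e.right}
\eps c\,(1+|X\cap T_z|)\ge z\qquad\text{for all }z\le\eps's .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda<1$ this is clear, since $|\overline{\m F}|=o\big(\binom n{m+1}\big)$. Let $\lambda=1$. Fix $\tau''\in(\tau',\tau)$ and put $\rho=\min(m+1,\lfloor\tau''s/c\rfloor)$. The family $\overline{\m H_\rho}$ has at most $(1-e^{-\tau''}+o(1))\binom nm$ sets of size at most $m$. As $\m F$ is extremal, $\sum_iW_{\rho,i}=\Omega\big(\binom nm\big)$. In particular $\rho\le m$, so $r\le(1-\Omega(1))\rho$ and $m+1-r=\Theta(m)$. A union bound gives
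\[
W_{\rho,i}\le\binom n{m+i}\binom{s}{i\rho}\Big(\frac{m+i}n\Big)^{i\rho}\le\binom nm\big(2s(6/\rho)^\rho\big)^i .
\]
Since $\rho\to\infty$, it follows that $\rho\log\rho\le(1+o(1))\log s$. Hence $c=\Omega(s/\log s)$ and $r\log r\le(1-\Omega(1))\log s$.

Put $g=\lceil c/\log r\rceil=o(c)$, and cut $T_{rg}$ into $r$ intervals of length $g$. The number of $(m+1)$-sets that meet each interval exactly once is
\[
g^r\binom{n-rg}{m+1-r}=e^{-(1+o(1))r\log r}\binom n{m+1}\ge s^{\Omega(1)}\binom nm .
\]
Almost all of them lie in $\m F$. As $rg=o(s)$, some transversal $X$ of the intervals has a dense link. Finally, $|X\cap T_z|\ge\min(r,\lfloor z/g\rfloor)$ gives \eqref{e.right}.
\end{proof}

For a function $w$ on $[n]$ we write $w(A)=\sum_{i\in A}w(i)$.

\begin{lemma}\label{l.weights}
Suppose that $\lambda<1$ or $\Delta>0$. There are $\gamma>0$ and a nonzero nonincreasing function $w:[n]\to[0,\infty)$ such that all but $o\big(\binom nm\big)$ sets $A\in\m F^{(m)}$ satisfy $w(A)>\gamma w([n])$. If $\lambda<1$, then $1/\gamma=(\lambda+o(1))s$. If $\lambda=1$, then $\gamma=m/n'$ and $w$ vanishes outside $[n']$, where $n'=n-(\tau+o(1))s$.
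\end{lemma}

\begin{proof}
Fix a small $\eps>0$. Take $X$ from Lemma~\ref{l.X}, with $\tau'=(1-\eps)\tau$ if $\lambda=1$. Put
\[
b=\lfloor(1-\eps)c\rfloor,\qquad q=s-b,\qquad k=m+1-|X|,\qquad n'=n-b|X|.
\]
Then $qm+bk\le n'$. Let $\gamma=(1-\eps)/q$ if $\lambda<1$, and $\gamma=m/n'$ if $\lambda=1$. In both cases $q\gamma\le1-\Omega(1/\log s)$.

Let $\m F_0$ consist of the members of $\m F^{(m)}$ with no element less than $\eps s$. Let $\m M$ be the set of probability measures on $\m F_0$ that are at most $1/\eps$ times the uniform measure on $\binom{[n]}m$. We claim that no $\mu\in\m M$ satisfies $\E_\mu A(t)\le\gamma t$ for all $t\le n'$.

Suppose that $\mu$ does. Then the inequality holds for all $t\le n$. Lemma~\ref{l.balance} gives $A_1,\ldots,A_q\in\m F_0$ such that $a(t)=\sum_iA_i(t)$ satisfies
\[
\|a(t)-qmt/n\|=O(s),\qquad \|a(t)-q\E_\mu A(t)\|=O(s^{5/8}).
\]
The second bound gives $a(t)\le t$ for $t\ge\eps s$, and $a(t)=0$ for smaller $t$. Let $\phi$ be the first of these two functions if $\lambda<1$, and the second if $\lambda=1$. Then $\|\phi\|=O(b)$ and $a(t)-\phi(t)\le qmt/n'$. By Lemma~\ref{l.absorb} there are $B_1,\ldots,B_b\in\m F(X,k)$ with
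\[
a(t)+\sum_jB_j(t)\le\max\{a(t),(qm+bk)t/n'\}\le t\qquad(t\le n-\eps's).
\]
For $t=n-z$ with $z\le\eps's$, the $s$ multisets $A_i$ and $B_j+X$ have at most $n-(c-b)-b|X\cap T_z|\le t$ elements in $[t]$, by \eqref{e.right}. So Lemma~\ref{l.hall} gives an $s$-matching. This proves the claim.

Suppose that $\m M$ is nonempty. By convex separation there are $y_1,\ldots,y_{n'}\ge0$ with $\sum_ty_t(\E_\mu A(t)-\gamma t)>0$ for all $\mu\in\m M$. For $w(i)=\sum_{t\ge i}y_t$ this reads $\E_\mu w(A)>\gamma w([n])$. Thus fewer than $\eps\binom nm$ members of $\m F_0$ have $w(A)\le\gamma w([n])$. If $\m M$ is empty, the same conclusion holds for any $w$. It remains to let $\eps$ tend to zero slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.stab}]
If $\lambda=1$ and $\Delta=0$, then (H) holds. Otherwise take $w$ and $\gamma$ from Lemma~\ref{l.weights}. For a uniformly random $m$-set $A$,
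\begin{equation}\label{e.fail}
\PP\big(w(A)\le\gamma w([n])\big)\le\Delta+o(1).
\end{equation}

We first describe the relevant limit laws. Put $\chi(x)=\min(x^2,|x|)$. Suppose that $x_1,\ldots,x_n\ge-\eta-o(1)$, that $\sum x_i=0$, and that $\sum\chi(x_i)=O(s)$. Couple $A$ with the binomial random set $A'$ as in Lemma~\ref{l.couple}, so that $\E|A\triangle A'|\le\sqrt m$. Then $\sum_{i\in A\triangle A'}x_i\to0$ in probability. Indeed, after centering, the terms with $|x_i|\le1$ contribute variance $O(m^{-1/2})$, and the others contribute $L^1$-norm $O(m^{-1/2})$. Also, with probability $1-o(1)$, the sets $A$ and $A'$ agree on any given set of size $O(s)$. So we may compute with $A'$. The characteristic function of $\sum_{i\in A'}x_i$ is
\[
\exp\Big(\frac mn\sum_j(e^{\mathrm i\theta x_j}-1-\mathrm i\theta x_j)+o(1)\Big).
\]
Along a subsequence, the measures with mass $\chi(x_j)/s$ at each $x_j$ converge on $[-\eta-1,\infty]$. Hence $\sum_{i\in A}x_i$ converges in law to $Z-\delta$. Here $\delta\ge0$ is the limit mass at $\infty$, and $Z$ is centered and infinitely divisible, with L\'evy measure on $[-\eta,\infty)$. Both $Z$ and $\delta$ vanish only if $\sum\chi(x_i)=o(s)$.

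\emph{Case $\lambda<1$.} Scale $w$ so that $\gamma w([n])=1$, and then truncate it at $2$. Take $x_i$ to be $w(i)$ minus the average weight. We find that $w(A)$ converges to an infinitely divisible $S\ge0$ with no negative jumps, with $\E S\le\lambda$, and with $\PP(S<1)\le e^{-\lambda}$ by \eqref{e.fail}. The variable $S+\Pi_{1-\lambda}$ has mean at most $1$, and it is less than $1$ with probability at most $1/e$. By Lemma~\ref{l.levy}(a), its L\'evy measure is a unit point mass, which must be at $1$. So $S$ has the law of $\Pi_\lambda$.

\emph{Case $\lambda=1$.} Put $\bar w=w([n])/n'$. Let $x_i=w(i)-\bar w$ for $i\le n'$, and $x_i=0$ otherwise. Scale $w$ so that $\bar w+\frac1s\sum\chi(x_i)=1$, and assume that $\bar w\to\eta$. Then
\[
w(A)-\gamma w([n])=\sum_{i\in A}x_i-\bar w\,|A\setminus[n']|
\]
converges in law to $Y=Z-\delta-\eta\Pi_\tau$, and $\PP(Y<0)\le1-e^{-\tau}\le1/e$.

If $\eta>0$, then $Z=0$ by Lemma~\ref{l.levy}(b). So almost all $m$-sets not contained in $[n']$ are missing. They account for $(\Delta-o(1))\binom nm$ missing sets, and (H) follows. If $\eta=0$, then $Z$ is nonconstant, since otherwise $Y=-\delta<0$. By Lemma~\ref{l.levy}(a), $\delta=0$ and $Y$ has the law of $x(\Pi_1-1)$.

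In the cases that remain, $w(A)$ minus its threshold converges in law to $x(\Pi_\lambda-1)$ for some $x>0$. The indices with $x_i>x/2$ then form an initial segment of length $(\lambda+o(1))s$. Their contribution converges to $x\Pi_\lambda$. Dividing characteristic functions shows that the rest converges to the constant $-x$. So almost all $m$-sets avoiding $[\ell-1]$ are missing. Since $\Delta\le e^{-\lambda}$, we get (P).
\end{proof}

\section{Families close to $\m P$}\label{s.cover}

\begin{theorem}\label{t.cover}
In case (P) we eventually have $\m F=\m P$.
\end{theorem}

Put $L=[\ell-1]$, $V=[n]\setminus L$ and $U=\binom{|V|}{m-1}=\Theta\big(\binom nm/s\big)$. For $x\in L$, let $\beta_x$ be the fraction of sets $B\in\binom V{m-1}$ for which $B\cup\{x\}$ is missing. It is nondecreasing in $x$. Put $\beta=\sum_{x\in L}\beta_x$, and let $\beta_+$ be the fraction of missing sets in $\binom V{m+1}$. Since $\m F$ is extremal,
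\begin{equation}\label{e.loss}
|\m F\setminus\m P|\ge|\m P\setminus\m F|=\Omega\big((\beta+s^2\beta_+)U\big).
\end{equation}
By (P), $\beta=o(s)$.

\begin{lemma}\label{l.cover}
We have $\beta+s^2\beta_+=o(1)$.
\end{lemma}

\begin{proof}
Let $q-1$ be the number of $x\in L$ with $\beta_x>1/2$. Then $q\le\ell$ and $q\le2\beta+1=o(s)$. By \eqref{e.loss}, it suffices to show that $|\m F\setminus\m P|=o(qU)$. Suppose not. Then for some $j\in\{0,1\}$ there is a family $\m A\subset\m F^{(m-j)}$ of $\Omega(qU)$ sets, each with at most $j$ elements in $L$.

The fraction of $(m-j)$-sets that have $i$ elements among the first $2q(i-1)$ elements of $V$, for some $i\ge2$, is at most $\sum_{i\ge2}(2eq/s)^i=o(q/s)$. Remove such sets from $\m A$. If $j=1$, also remove the sets that meet $[2q]$. Then $\m A$ still has density $\Omega(q/s)$, and
\begin{equation}\label{e.sparse}
|A\cap[\ell,t]|\le1+\frac{t-\ell}{2q}\qquad(A\in\m A,\ t\ge\ell).
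\end{equation}

Let $I=[jq+1,\ell-q]$, which may be empty, and take $X$ from Lemma~\ref{l.X}. We will choose $s$ admissible multisets:
\begin{itemize}
\item $q$ members of $\m A$;
\item one multiset $B+\{x\}$ of size $m$ for each $x\in I$;
\item $s-q-|I|\ge c$ multisets of size $m+1$, about half of the form $B+\{n\}$ and the rest of the form $B+X$.
\end{itemize}
Their total size is $(m+1)s-(j+1)q-|I|\le n$. The link of $X$ is dense, and so is $\m F(\{n\},m)$, by (P). Since $\beta_x\le\beta/(\ell-x)$, the links $\m F(\{x\},m-1)$ of all but $o(s)$ elements $x\in I$ contain a common dense family. Here we use that a uniform subset of $[n]$ arises from a uniform subset of $V$ of the same size by decreasing elements.

Call the parts $B$ of the other $o(s)$ elements of $I$ \emph{special}. Also declare special three of the parts attached to $n$ and, if necessary, up to two more parts, so that every dense family still in use serves at least three parts. We take each special part inside $V$, and we require $B(t)\le5(t-\ell+1)_+/s$ for all $t$. Since $\beta_x\le1/2$ on $I$, Lemma~\ref{l.random}(c) leaves a family of density $\Omega(1)$ for each special part.

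Choose the $q$ members of $\m A$ and the special parts by Lemma~\ref{l.balance}. Let $K$ be their total size, and let $a(t)$ be the sum of their counting functions and $|I\cap[t]|$. Then $\phi(t)=a(t)-Kt/n$ has norm $O(s)$.

We check that $a(t)\le t$. For $t<\ell$ this follows from the definitions of $I$ and $\m A$. Let $t\ge\ell$. By \eqref{e.sparse}, the members of $\m A$ and the set $I$ contribute at most $\ell+(t-\ell)/2$. (If $j=1$ and $\ell<2q$, then $I=\emptyset$ and the members of $\m A$ avoid $L$.) The special parts contribute nothing for $t-\ell+1<s/5$, and $o(t-\ell)$ afterwards.

Choose the remaining $s-o(s)$ parts by Lemma~\ref{l.absorb} with this $\phi$. The condition of Lemma~\ref{l.hall} then holds for $t\le n-\eps's$. For larger $t$ it follows from \eqref{e.right} with $\eps=1/3$. So $\nu(\m F)\ge s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cover}]
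For $B\in\binom V{m-1}$, let $g(B)$ be the minimum of $\sqrt s$ and the number of $x\in L$ for which $B\cup\{x\}$ is missing. Then $\E g\le\beta$ and $\Var g\le\beta\sqrt s$. For a set $F$, let $g_F$ be the average of $g$ over $\binom{V\setminus F}{m-1}$, and let $\beta_F$ be the fraction of missing sets in $\binom{V\setminus F}{m+1}$.

Let $F\in\m F\setminus\m P$ and $i=|F\cap L|$. Then $|F\cap V|\le m-2i$. So $V\setminus F$ has room for $s-1$ blocks of size $m-1$ and $c+i$ pairs, all disjoint. Choose them uniformly at random.

Suppose that the values of $g$ on the blocks add up to less than $s/2$. Then each $x\in L$ forms a member of $\m F$ with at least $\ell-x$ blocks. Otherwise, by shiftedness, the sum would be at least $(s-\ell+x)\min(\sqrt s,\ell-x)\ge s/2$, where we use $c=\Omega(s/\log s)$. So we can give distinct blocks to the elements of $L\setminus F$, starting with the largest element. Match the other $c+i$ blocks to the pairs at random. A given block is joined to a given pair with probability at most $1/(c+i)$, so the expected number of missing unions is at most $s\beta_F$.

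This procedure never produces an $s$-matching. Hence $2g_F+s\beta_F\ge1$. By Lemma~\ref{l.cover}, Lemma~\ref{l.random}(a) and Chebyshev's inequality, for each $a\le m$ only a fraction $O(s^{-3/2}\beta+\beta_+)$ of the $a$-subsets of $V$ can occur as $F\cap V$. Since $|\overline{\m P}|=O(sU)$, we get
\[
|\m F\setminus\m P|=O\big((s^{-1/2}\beta+s\beta_+)U\big).
\]
Together with \eqref{e.loss}, this gives $\beta=\beta_+=0$ and $\m F=\m P$.
\end{proof}

\section{Families close to a clique}\label{s.clique}

\begin{theorem}\label{t.clique}
In case (H) we eventually have $\m F=\m H_r$ for some $r$.
\end{theorem}

In this section $c=o(s)$. Put $T=T_{\lfloor0.46s\rfloor}$ and $V=[n]\setminus T$. We first show, by a random symmetrization, that $\m F$ does not distinguish between the elements of $V$.

\begin{lemma}\label{l.junta}
Whether $F\in\m F$ depends only on $F\cap T$ and $|F|$. All $m$-subsets of $V$ belong to $\m F$, and no set of size less than $m$ does.
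\end{lemma}

\begin{proof}
Let $z=\max V$. Let $\m B$ consist of the sets $B\in\binom{V\setminus\{z\}}{m-1}$ for which $B\cup\{z\}$ is missing, and let $\beta$ be its density in $\binom V{m-1}$. For $B\in\m B$, the set $B\cup\{x\}$ is missing for every $x\in T$. As $\tau_0<0.46$, (H) gives $\beta=o(1)$.

There is a constant $\eps>0$ with the following property: if $R\subset V$, $|R|=mq$, $s/2\le q\le s$, and $\m B$ has density at most $\eps$ in $\binom R{m-1}$, then $R$ contains a $q$-matching from $\m F$. Indeed, otherwise there would be counterexamples with density $o(1)$. For these, the link of $\max R$ in $\m F\cap2^R$ is dense. Take $q$ of its members by Lemma~\ref{l.absorb}, with $\phi=0$ and with the last $s/2$ positions excluded, and add $\max R$ to each. Then Lemma~\ref{l.hall} applies on $R$.

Choose $\lfloor0.98s\rfloor$ disjoint ordered \emph{blocks} of size $m$ in $V$, uniformly at random. Let $B^j$ be the set of the first $j$ elements of a block $B$. Consider all ways to select $p\le|T|$ blocks $B_1,\ldots,B_p$ and integers $0\le j_i<m$ with $\sum(m-j_i)=ms-|V|$. There are at most $4^s$ ways. For each of them, $R=V\setminus\bigcup B_i^{j_i}$ is a uniformly random set of size $mq$, where $q=s-p$. Call the outcome \emph{good} if every such $R$ contains a $q$-matching from $\m F$.

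If $\m B$ has density above $\eps$ in $R$, then with probability at least $\eps/2$, a random $q$-matching of $(m-1)$-subsets of $R$ has at least $\eps q/2$ members in $\m B$. So Lemma~\ref{l.random}(b) gives
\[
\PP(\text{not good})\le4^s\cdot\frac2\eps\cdot2^s\beta^{\eps s/8}\le\beta e^{-s}.
\]

For $X\subset T$, let $\theta(X,j)$ be the fraction of sets $A\in\binom Vj$ with $X\cup A\in\m F$. We claim that $\theta(\{n\},m-1)\le0.48$. Otherwise, with probability $\Omega(1)$, at least $|T|$ blocks satisfy $B^{m-1}\cup\{n\}\in\m F$. Take $ms-|V|=|T|-c$ of them and attach distinct elements of $T$ to them. In a good outcome this extends to an $s$-matching, which proves the claim. As $\m F$ is closed upwards, $\theta(\emptyset,j)\le\theta(\{n\},j)\le0.48$ for all $j<m$.

Assign two blocks to each element of $T\setminus\{n\}$, and the other $K=\Omega(s)$ blocks to $n$. Define a random family $\m J$ as follows. A set $F$ with $X=F\cap T$ and $j=|F\cap V|$ belongs to $\m J$ if $j\ge m$, or if $X\ne\emptyset$ and $X\cup B^j\in\m F$ for some block $B$ assigned to $\max X$.

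In a good outcome $\nu(\m J)<s$. Indeed, take an $s$-matching in $\m J$, with parameters $(X_i,j_i)$. We may reduce all $j_i$ to at most $m$, and then increase them, keeping $j_i\le m$, until $\sum j_i=|V|$. Replace each member with $j_i<m$ by its witness $X_i\cup B_i^{j_i}$. The blocks $B_i$ are distinct, and goodness completes these sets to an $s$-matching in $\m F$. By extremality,
\begin{equation}\label{e.J}
\E|\m J|-|\m F|\le\beta e^{-s}|\overline{\m F}|\le|\m B|/2 .
\end{equation}

For $X\ne\emptyset$ and $j<m$, let $\theta'(X,j)$ be the probability that the corresponding sets lie in $\m J$. By Lemma~\ref{l.random}(a), $\theta'\ge\theta+\theta(1-\theta)/2$. For $X=\{n\}$ and $\theta>0$, the second moment method gives $\theta'\ge K\theta/(K\theta+2)>2\theta$. On the other hand,
\[
\E|\m J|-|\m F|\ge|\m B|+\sum_{j<m}\binom{|V|}j\Big(\sum_{X\ne\emptyset}\big(\theta'(X,j)-\theta(X,j)\big)-\theta(\emptyset,j)\Big).
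\]
By \eqref{e.J}, it follows that $\m B=\emptyset$, and that $\theta(X,j)\in\{0,1\}$ and $\theta(\emptyset,j)=0$ for $j<m$. Since $\m F$ is shifted, the lemma follows.
\end{proof}

For $X\subset T$ put $f(X)=\min\{|F|-m:F\in\m F,\ F\cap T=X\}$. The elements $x$ with $f(\{x\})=1$ form a set $T_t$, and the other singletons have $f=0$. \emph{From now on we number the ground set backwards}, so that $T_v$ becomes $[v]$. For any $X\subset[n]$ we now write $f(X)$ for $f(X\cap[t])$. This function has the following properties.
\begin{itemize}
\item $f(\emptyset)=0$ and $f(X)\le f(X\cup\{x\})\le f(X)+1$.
\item Replacing an element by a larger one does not increase $f$.
\item If disjoint sets $X_i$ cover $[t]$, then $\sum f(X_i)>c$.
\end{itemize}
The first two hold because $\m F$ is shifted and closed upwards. If the third failed, we could take the nonempty sets $X_i\cap[t]$, the singletons of $T\setminus[t]$ and some empty sets, and fill them up from $V$ to an $s$-matching. By these properties, the family $\{F:|F|\ge m+f(F)\}$ has no $s$-matching. It contains $\m F$, and so it equals $\m F$.

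We have $t>c$. Write
\[
t=rc+1+yc,\qquad r\in\mathbb N,\quad 0\le y<1.
\]
If $r>m$, then $\m F\subset\m H_{m+1}$ and we are done. So assume that $r\le m$. Note that $r=O(c)$. This is clear if $c\ge s^{0.6}$. Otherwise $\omega_3=o(1)$, and comparison with $\m H_3$ gives $r\le3$.

As in \cite{KS1,CKSW}, we interpolate between two neighbouring candidates. Put $t^*=(r+1)c+1$. Let $Y_\rho$ be the number of missing $(m+1)$-sets with at most $\rho$ elements in $[t^*]$.

\begin{lemma}\label{l.tail}
Let $\rho\in\{r,r+1\}$ with $\rho\le m$, and suppose that $\Upsilon:=Y_\rho/W_{\rho,1}=O(1)$. Put $y_r=y$ and $y_{r+1}=0$.
\begin{itemize}
\item[(a)] Uniformly in $i\ge1$, $\ |\m F^{(m+i)}\setminus\m H_\rho|\le\big((2+o(1))y_\rho+o(\Upsilon)\big)\,iW_{\rho,i}$.
\item[(b)] If $\rho=r$, at least $(1-y^2-o(y)-o(\Upsilon))W_{r,1}$ missing $(m+1)$-sets have more than $r$ elements in $[t^*]$.
\item[(c)] If $\rho=r$, then $Y_{r+1}\ge(1-o(1))(1-y^2)W_{r,1}$.
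\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
\zeta=\sqrt{c/s},\qquad d=\lfloor\zeta\Upsilon c\rfloor=o(c),\qquad d'=\lfloor d/\rho\rfloor,\qquad v=\rho(c-d')-d .
\]
Then $\rho c-2d\le v\le\rho c<s/2$, and
\begin{equation}\label{e.W}
W_{\rho,1}=(1+o(1))\binom{v+1}{\rho+1}\binom{n-t^*}{m-\rho}.
\end{equation}
Call a set \emph{bad} if its value of $f$ is at least $2$. Let $\beta_x$ be the fraction of bad sets in $\binom{[v]}x$, and put $a_x=\binom vx\binom{n-t^*}{m+1-x}$. We have $Y_\rho\ge\sum_{x\le\rho}\beta_xa_x$ and $a_{x-1}\ge xa_x$. By \eqref{e.W}, $W_{\rho,1}\le2\zeta^2a_\rho$. Therefore
\begin{equation}\label{e.beta}
\beta_\rho+\rho\sum_{x<\rho}\beta_x\le2\zeta^2\Upsilon=O(1/\rho).
\end{equation}

\emph{Covering $[v]$.} Partition $[v]$ uniformly at random into ordered blocks: $c-d'-d$ \emph{long} ones of size $\rho$, and $d$ \emph{short} ones of size $\rho-1$. If at most $d$ long blocks are bad, move their last elements to distinct short blocks, chosen at random. We speak of \emph{success} if this is possible and the values of $f$ on the resulting blocks add up to at most $c$.

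Let $\beta(z)$ be the fraction of bad sets among the $\rho$-subsets of $[v]$ containing $z$. Apply Lemma~\ref{l.random}(a) to a random $\{z\}$ and the complement of a random $\rho$-set through $z$. This gives $\E\beta(z)^2\le\beta_\rho^2+\beta_\rho/\rho$. Now fix a long block and a short block, and apply the same lemma given the last element $z$ of the long block. The probability that the long block is bad, and that the short block together with $z$ is bad, is at most
\[
\E\beta(z)^2+O(\beta_\rho/c)=O(\beta_\rho/\rho).
\]
For any block $B$, the number $(f(B)-1)_+$ is at most the number of its bad initial segments. So the expectation of $\sum(f(B)-1)_+$ after the moves, on the event that they are possible, is at most $c\sum_{x<\rho}\beta_x+O(c\beta_\rho/\rho)$. We succeed if this sum is at most $d'$. By Markov's inequality and \eqref{e.beta}, the probability $p$ of failure satisfies
\[
p=O\big(\zeta^2\Upsilon c/(d+1)\big),\qquad\text{and in particular } p=O(\zeta).
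\]

\emph{Covering $[v+1,t]$.} Fix $i\le c$. Group the original long blocks, $i$ at a time, into $M=\lfloor(c-d'-d)/i\rfloor$ \emph{bodies} of size $i\rho$. If $M=0$, then $d\ge1$ and $i\zeta\Upsilon\ge1/2$, so (a) is trivial. Otherwise $M\ge(1-o(1))c/(2i)$. A body $B$ \emph{accepts} $z>v$ if $f(B\cup\{z\})\le i$. It then accepts all larger elements too.

On success there is an integer $h$ with
\[
0\le h<t-v,\qquad\text{such that at most $h+d$ bodies accept $v+1+h$.}
\]
Otherwise we could greedily give $v+1,\ldots,t$ to distinct accepting bodies that contain no bad block. This would cover $[t]$ with $\sum f\le c$. Note that $h\le y_\rho c+2d$. Put $H=\E[h;\text{ success}]$.

Let $K$ be the number of bodies that accept $v+1$, and write $\E K=\alpha M$. On success $K\le h+d$. By Lemma~\ref{l.random}(a),
\[
\E[K;\text{ failure}]\le p\,\E K+\sqrt{2p\,\E K}\le(p+\zeta)\E K+p/\zeta .
\]
Hence
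\begin{equation}\label{e.alpha}
\alpha M\le(1+o(1))H+O(\zeta\Upsilon c).
\end{equation}

\emph{Counting.} Take a random $(i\rho+1)$-subset of $[v+1]$. If it does not contain $v+1$, replace a random element by $v+1$. The result is a uniform body together with $v+1$. So at least a $1-\alpha$ fraction of these subsets have $f>i$. Consequently, at least a $1-\alpha$ fraction of the $(m+i)$-sets with more than $i\rho$ elements in $[v+1]$ are missing. The number of all such sets is
\[
W_{\rho,i}-\sum_{z=v+2}^{\rho c+1}\binom{z-1}{i\rho}\binom{n-z}{m+i-i\rho-1}\ge\big(1-O(id/c)\big)W_{\rho,i}.
\]
Together with \eqref{e.alpha}, this proves (a).

Now let $\rho=r$ and $i=1$, so that $M=c-O(d)$. Let $R$ be the number of pairs $(B,z)$ such that $z\in[v+2,t]$ and the body $B$ does not accept $z$. Write $\E R=\alpha'cM$. We have $c\binom vr\ge\binom{v+1}{r+1}$. By \eqref{e.W}, at least $(1-o(1))\alpha'W_{r,1}$ missing $(m+1)$-sets meet $[t^*]$ in $r$ elements of $[v]$ and one element of $[v+2,t]$. None of them was counted above. On success,
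\[
M-K\ge M-h-d,\qquad R\ge h(M-h-d).
\]
Thus $\alpha'\ge(1-y-o(1))H/c$. With \eqref{e.alpha} this gives
\[
\alpha-(1-o(1))\alpha'\le(y+o(1))H/c+o(\Upsilon)\le y^2+o(y)+o(\Upsilon),
\]
which proves (b). The same two inequalities give
\[
1-\alpha+\alpha'\ge\E\Big[\Big(1-\frac{h+d}M\Big)\Big(1+\frac hc\Big);\text{ success}\Big]\ge(1-p)(1-y^2)-O(d/c).
\]
Counting only the sets with exactly $r+1$ elements in $[t^*]$, and using \eqref{e.W}, we obtain $Y_{r+1}-Y_r\ge(1-o(1))(1-y^2)W_{r,1}-o(Y_r)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.clique}]
The missing sets of size at most $m$ are the sets of size less than $m$ and the $m$-sets that meet $[t]$. Let $D$ be their number. For $t$ between $rc+1$ and $t^*$, increasing $t$ by one increases $D$ by $(1+o(1))U_r$. Put $\omega=\omega_r$.

\emph{Case 1: $\omega(1+y)\le1.05$.} If $Y_r/W_{r,1}\to\infty$, then Lemma~\ref{l.sizes}(b) gives $|\overline{\m F}|>|\overline{\m H_r}|$, which is impossible. So Lemma~\ref{l.tail} applies with $\rho=r$. Using its part (b) on the layer $m+1$ and its part (a) on the higher layers, we get
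\[
0\ge|\overline{\m F}|-|\overline{\m H_r}|\ge(1-o(1))(ycU_r+Y_r)-y\Big((y+o(1))W_{r,1}+(2+o(1))\sum_{i\ge2}iW_{r,i}\Big).
\]
If $r=1$, then $\omega=(c+1)/2$ forces $c=1$ and $y=0$. If $r\ge2$, then Lemma~\ref{l.sizes}(c) gives $2\sum_{i\ge2}iW_{r,i}\le0.8\,\omega W_{r,1}$. The last bracket is then at most $(\omega y+0.8\omega^2+o(1))cU_r$, and
\[
\omega y+0.8\omega^2\le\min(\omega,1.05-\omega)+0.8\omega^2\le0.9 .
\]
In both cases we conclude that $y=0$ and $Y_r=0$. So $t=rc+1$, and $f\le1$ on all sets of size at most $r$. For $X\subset[t]$, cover $[t]\setminus X$ by such sets. This gives $f(X)\ge c+1-\lceil(t-|X|)/r\rceil=\lceil|X|/r\rceil$. Hence $\m F\subset\m H_r$, and the two families are equal.

\emph{Case 2: $\omega(1+y)>1.05$.} We derive a contradiction. Either $Y_r\ge W_{r,1}$, or Lemma~\ref{l.tail}(c) applies. In both situations,
\begin{equation}\label{e.Y}
Y_{r+1}\ge(1-o(1))(1-y^2)W_{r,1}\ge(1.05-o(1))(1-y)cU_r .
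\end{equation}

Next, we claim that $\omega_{r+1}=O(1)$. Suppose that $\omega_{r+1}\to\infty$. Either $Y_{r+1}\ge W_{r+1,1}$, or Lemma~\ref{l.tail}(a) applies with $\rho=r+1$ and $i=1$. In both situations $|\overline{\m F}|\ge D+(1-o(1))\omega_{r+1}cU_r$. Let $\rho>r$ be the least index with $\omega_\rho\le1$. By Lemma~\ref{l.sizes}, $\rho-r=O(\log\omega_{r+1})$ and $|\overline{\m H_\rho}|\le D+O(\rho-r)cU_r$. This contradicts extremality and proves the claim.

It follows that only $o(Y_{r+1})$ members of $\m F\setminus\m H_{r+1}$ have size greater than $m$. If $r=m$, there are none. If $Y_{r+1}/W_{r+1,1}\to\infty$, use Lemma~\ref{l.sizes}(b). Otherwise combine that lemma with Lemma~\ref{l.tail}(a). By \eqref{e.Y},
\[
|\overline{\m F}|-|\overline{\m H_{r+1}}|\ge(1-o(1))Y_{r+1}-(1+o(1))(1-y)cU_r>0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.final}

For $c=0$, for $m=1$ and for $m=2$, the formula is proved in \cite{Kl}, \cite{FK1} and \cite{KS1}, respectively. So it suffices to prove the second assertion. Suppose that it fails for arbitrarily large $s$. Take a sequence of extremal families with $m\ge3$, $c\ge1$ and $s\to\infty$, none of which is isomorphic to a candidate. By Theorem~\ref{t.old}, $m\to\infty$.

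Shifting these families gives a sequence as in Section~\ref{s.overview}. By Theorems~\ref{t.stab}, \ref{t.cover} and~\ref{t.clique}, along a subsequence the shifted family equals $\m P$, or equals some $\m H_r$ with $c=o(s)$. Undoing the shifts one at a time by Lemma~\ref{l.unshift}, we see that the original family is isomorphic to it. This is a contradiction. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $s\to\infty$ and $U=\binom n{m-1}$. We count the sets of size at least $m$ outside each candidate, uniformly in $m\ge2$. We have $\omega_2\le(1+o(1))4c^2/(3s)\le0.854$. By Lemma~\ref{l.sizes}, the count for $\m H_2$ is at most $(2.99c+1)U$ for large $s$. For $\m H_r$ with $r\ge3$, the layer $m$ alone gives at least $(1-o(1))(3c+1)U$, and for $\m P$ it gives $\Omega(sU)$. For $\m H_1$, the layers $m$, $m+1$ and $m+2$ give
\[
(1+o(1))\Big(c+1+\binom{c+1}2+\binom{c+1}3\Big)U .
\]
This is at least $(1-o(1))(3c+1)U$ when $c\ge2$. For $c=1$ we have $|\m H_1|=|\m H_2|$ by \cite[Lemma 2]{KS2}. So $\m H_2$ is a largest candidate.

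Finally, if $c=\lfloor0.9\sqrt s\rfloor$ and $m\to\infty$, then $\omega_2\to1.08$ and $\omega_3\to0$. Hence $|\m H_3|>|\m H_2|$.
\end{proof}

\end{document}
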